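\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Instability of Type-Blind Redundancy Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a redundancy system, each job sends copies to a set of servers, called its type, and leaves when the first copy is finished. With Poisson arrivals and independent exponential copies, first-in, first-out (FIFO) service is stable whenever the load is less than 1. Anton, Ayesta, Jonckheere and Verloop conjectured the same for every work-conserving discipline that gives no preference to any type. Their examples included last-in, first-out (LIFO), least attained service (LAS), and shortest remaining processing time. We disprove the conjecture for all three and determine how much capacity can be lost. With $K$ servers, the infimum of the loads at which LIFO or LAS can be unstable is exactly $1/K$. For servers of equal speed, it is asymptotic to $(\log K)/K$.

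The conjecture also fails in its original setting, the fully symmetric redundancy-$d$ system, for every $2\le d\le K-1$. There we show that LIFO, like FIFO, is stable at all loads below 1, but that switching from FIFO to LIFO when a queue is long can make the system unstable.
\end{abstract}

\section{Introduction}
\label{intro}

A \emph{redundancy system} consists of servers $1,\ldots,K$, with speeds $\mu_1,\ldots,\mu_K>0$, and a collection of nonempty sets of servers, called \emph{types}. Jobs of the types $c$ arrive according to independent Poisson processes with rates $\lambda_c>0$; we set $\lambda=\sum_c\lambda_c$. A job of type $c$ places one copy at each server in $c$. The service requirements of all copies are independent and exponentially distributed with mean 1. When one copy of a job is finished, the others are cancelled and the job leaves. The \emph{load} is
\begin{equation}
\label{load}
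\rho=\max_{\emptyset\ne S\subseteq\{1,\ldots,K\}}
\frac{\sum_{c\subseteq S}\lambda_c}{\sum_{s\in S}\mu_s}.
\end{equation}
Let $Z(t)$ be the number of jobs present at time $t$. Systems start empty unless we say otherwise. We call a system \emph{stable} if its busy periods have finite mean, and \emph{unstable} if $Z(t)\to\infty$ almost surely.

Under FIFO, the system is stable exactly when $\rho<1$. Conjecture 1 of \cite{AAJVb} asserts that $\rho<1$ implies stability under every work-conserving discipline that is \emph{non-preferential} across types. The disciplines listed there are processor sharing (PS), random order of service (ROS), LIFO, LAS, and shortest remaining processing time (SRPT). We show that the conjecture is false.

In our counterexamples, all servers use the same rule, and the rule never consults the type of a job. Under LIFO, a server works on its newest copy. Under LAS, it divides its effort equally among its copies that have received the least service. Under SRPT, it works on its copy with the least remaining requirement. These three rules are preemptive resume. Under \emph{nonpreemptive LIFO}, the newest waiting copy is started whenever the server becomes free. A discipline is \emph{nonanticipating} if it uses no knowledge of future arrivals or of remaining requirements.

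Our first family is the \emph{nested system}. Given $\rho\in(1/K,1)$ and $M\ge2$, its types are $c_i=\{i,\ldots,K\}$, $i=1,\ldots,K$, and
\begin{equation}
\label{nested}
\mu_i=M^{-i},\qquad \lambda_{c_i}=\mu_i/K\ \text{ for } i<K,\qquad \lambda_{c_K}=\rho\mu_K .
\end{equation}
The maximum in (\ref{load}) is attained at $S=\{K\}$ and equals $\rho$.

\begin{theorem}
\label{thmnested}
Let $K\ge2$.

(a) Every redundancy system with $K$ servers and $\rho<1/K$ is stable under every work-conserving discipline.

(b) If $1/K<\rho<1$ and $M$ is sufficiently large, the nested system is unstable under LIFO and under LAS.
\end{theorem}

\noindent In the worst case, LIFO and LAS thus lose as much capacity as any work-conserving discipline can.

Unequal speeds are not needed for instability at low load. The \emph{star system} has $K$ servers of speed 1 and the types
\begin{equation}
\label{star}
\{1,K\},\ \{2,K\},\ \ldots,\ \{K-1,K\},\ \{K\},
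\end{equation}
each with arrival rate $\rho$. Its load is $\rho$.

\begin{theorem}
\label{thmstar}
Let $\epsilon\in(0,1)$, and let $K$ be sufficiently large, depending on $\epsilon$.

(a) Every redundancy system with $K$ servers of speed 1 and $\rho\le(1-\epsilon)(\log K)/K$ is stable under every nonanticipating work-conserving discipline.

(b) If $(1+\epsilon)(\log K)/K\le\rho<1$, the star system is unstable under LIFO, LAS, and SRPT. If $(2+\epsilon)(\log K)/K\le\rho<1$, it is also unstable under nonpreemptive LIFO.
\end{theorem}

Both families are asymmetric, and one might hope that symmetry rescues the conjecture. In the \emph{redundancy-$d$ system}, all speeds are 1, the types are all sets of $d$ servers, and all types have the same arrival rate. The load is then $\rho=\lambda/K$. For $d=1$ and $d=K$, the system reduces to $M/M/1$ queues under any nonanticipating work-conserving discipline.

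Under the \emph{threshold discipline} with integer parameter $H$, a server works on its oldest copy when it holds at most $H$ copies, and on its newest copy when it holds more than $H$. Rules of this kind are used in practice under the name adaptive LIFO (\cite{Ma15}).

\begin{theorem}
\label{thmsym}
Consider the redundancy-$d$ system with $2\le d\le K-1$.

(a) It is stable under LIFO for every $\rho<1$.

(b) There exists $\rho_0<1$, depending only on $K$ and $d$, such that, for each $\rho\in(\rho_0,1)$ and all sufficiently large $H$, it is unstable under the threshold discipline.
\end{theorem}

\noindent The threshold discipline is LIFO for $H=0$ and FIFO for $H=\infty$, so both ends of this family are stable.

\subsection{Historical context}
\label{history}

Stability under FIFO follows from the product form equilibria of \cite{GZDHHS16}, \cite{GHSVZ17}, and \cite{BC17}. \cite{AAJVa} proved that the redundancy-$d$ system is also stable for all $\rho<1$ under PS and ROS. They showed that a discipline with priorities based on type can be unstable, and expressed the belief that this cannot happen in the redundancy-$d$ system for non-preferential disciplines (Remark 1 of the arXiv version). \cite{AAJVb} extended this to the conjecture above. Loss of capacity was known for identical or nonexponential copies; see that survey and \cite{RBB19}. We know of no earlier example with independent exponential copies and a discipline that ignores types.

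Our starting point is the construction of unstable subcritical LIFO queueing networks in \cite{Br21}. There, one class at a station receives its jobs in rare large clusters, while another receives an even stream. Almost all of the stream arrives between clusters, and so LIFO in effect gives it priority. The clusters in that paper come from non-Poisson input, and the instability comes from feedback. Neither is available here. We obtain the same effective priority by letting a single job from a much slower time scale act as the cluster.

Several other ideas are borrowed. \cite{VBN05} showed that size-based disciplines, including LAS and SRPT, can be unstable at low load in bandwidth-sharing networks, using classes with very different job sizes. The clock construction in Section \ref{state} underlies the correspondence between redundancy and matching models in \cite{AKRW18}. The proof of Theorem \ref{thmsym}(a) uses the backward scheme of \cite{Lo62}. Lemma \ref{lemidle} is motivated by the fact that only infinitely patient customers count toward the stability of a FIFO queue with abandonment (\cite{BBH84}).

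\subsection{Overview of the paper}

Section \ref{state} constructs the processes. Section \ref{steps} states two starvation estimates, Propositions \ref{propoverlap} and \ref{proppinned}, and deduces Theorems \ref{thmnested}(b) and \ref{thmsym}(b) from them. Section \ref{ideas} explains the mechanisms informally. Section \ref{asym} proves Proposition \ref{propoverlap}, Theorem \ref{thmnested}(a), and Theorem \ref{thmstar}. Section \ref{sym} proves Theorem \ref{thmsym}(a) and Proposition \ref{proppinned}.

\section{State space construction}
\label{state}

We write $Z_c(t)$ for the number of jobs of type $c$ present at time $t$. For Theorems \ref{thmnested} and \ref{thmstar}, each arriving job is marked with the requirements of its copies. Under a nonanticipating discipline, a copy that receives the fraction $b$ of the effort of server $s$ is finished with intensity $b\mu_s$. We will use the fact that a counting process with bounded intensity differs from its integrated intensity by $o(t)$ almost surely.

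For Theorem \ref{thmsym}, each server uses LIFO or the threshold discipline. The list of the types of the jobs present, in order of arrival, is then a Markov chain on a countable set. It is irreducible, since every list can be reached from the empty list and can be emptied. Only finitely many lists have a given length. Stability is therefore equivalent to positive recurrence, and instability to transience.

We construct this chain from independent Poisson processes, called \emph{clocks}. These are the arrival processes and, for each server $s$, a process of \emph{rings} with rate $\mu_s$. A ring of $s$ removes the job on which $s$ is working. If $s$ holds no copy, the ring is \emph{wasted}. A job is \emph{permanent} if it never leaves. We also allow a server to be \emph{switched off}, meaning that its rings are ignored.

Given a time $t_0$, call the jobs present at $t_0$ \emph{old} and later arrivals \emph{new}.

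\begin{lemma}
\label{lemfresh}
Suppose that, during $(t_0,t_1]$, each server uses LIFO, or is switched off, or uses the threshold discipline and holds no copy at $t_0$. Let the \emph{fresh system} start empty at $t_0$, with the same clocks and the same rules. Then, during $(t_0,t_1]$, the new jobs evolve exactly as in the fresh system, and old jobs leave only at rings that are wasted in the fresh system.
\end{lemma}
\begin{proof}
A LIFO server that holds a new copy works on its newest one, whatever old copies it holds. A server that is empty at $t_0$ holds only new copies afterward. The claim follows by induction over the points of the clocks.
\end{proof}

\noindent When $t_0$ is a stopping time, the fresh system is independent of the past.

\section{The starvation estimates}
\label{steps}

We begin with the nested system. Jobs of type $c_j$ will be said to have \emph{rank} $j$; server $j$ holds copies of the jobs of rank at most $j$. Let $b_j(t)\in[0,1]$ be the fraction of its effort that server $j$ gives at time $t$ to jobs of rank $j$, and set
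\[
O_j(t)=\int_0^t b_j(u)\,1\{\text{a job of rank less than $j$ is present at time $u$}\}\,du .
\]
Strict priority for smaller ranks would give $O_j\equiv0$. The first estimate says that LIFO and LAS come close to this.

\begin{proposition}
\label{propoverlap}
In the nested system under LIFO or LAS, for $j=2,\ldots,K$,
\[
\limsup_{t\to\infty}O_j(t)/t\le 5K^2M^{-1/2}\quad\text{almost surely}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmnested}(b) assuming Proposition \ref{propoverlap}]
At any time, among the ranks that are present, only the smallest makes the indicator in $O_j$ vanish. Hence
\begin{equation}
\label{oneserver}
\sum_{j=1}^K\int_0^tb_j(u)\,du\le t+\sum_{j=2}^KO_j(t).
\end{equation}
Jobs of rank $j$ leave with intensity at most
\[
\mu_jb_j(t)+\sum_{i>j}\mu_i\le\mu_j\big(b_j(t)+2/M\big).
\]
By (\ref{nested}), $\sum_j\lambda_{c_j}/\mu_j=1+\rho-1/K$. Together with (\ref{oneserver}), this gives
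\[
\liminf_{t\to\infty}\frac1t\sum_{j=1}^K\frac{Z_{c_j}(t)}{\mu_j}
\ge\rho-\frac1K-\frac{5K^3}{M^{1/2}}-\frac{2K}{M}
\quad\text{almost surely}.
\]
The right side is positive for large $M$.
\end{proof}

The second estimate concerns the redundancy-$d$ system. In the \emph{pinned system}, servers $1,\ldots,K-1$ always use LIFO, and server $K$ uses the threshold discipline.

\begin{proposition}
\label{proppinned}
Let $2\le d\le K-1$. There exists $\rho_0<1$, depending only on $K$ and $d$, with the following property. For each $\rho\in(\rho_0,1)$ and all sufficiently large $H$, servers $1,\ldots,K-1$ of the pinned system almost surely waste only finitely many rings.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmsym}(b) assuming Proposition \ref{proppinned}]
Choose $n$ so that, on an event $G$ of positive probability, these servers waste at most $n$ rings in total. Use the same clocks to run the system in which all servers use the threshold discipline. Start it with $H+n+1$ jobs of each type not containing $K$, and with no other jobs. Since $d\le K-1$, every server $s<K$ belongs to such a type.

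As long as at most $n$ of the initial jobs have left, every server $s<K$ holds more than $H$ copies, and so uses LIFO. Server $K$ is initially empty. Lemma \ref{lemfresh} therefore applies up to and including the $(n+1)$st departure of an initial job, and the fresh system is the pinned system. Each such departure requires a ring of a server $s<K$ that is wasted in the pinned system. On $G$, the $(n+1)$st departure thus never occurs, and the system never empties. The chain is irreducible, so it is transient.
\end{proof}

\section{Basic ideas behind the proofs}
\label{ideas}

With independent exponential copies and a nonanticipating discipline, a busy server finishes jobs at its full speed, whichever copy it serves. Capacity can be lost in only one way: an overloaded server spends its effort on jobs that a partly idle server could have handled. FIFO corrects this, because the types that are falling behind collect at the heads of the queues. Under LIFO, a backlog has no influence on the service of later jobs.

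In the nested system, a job of rank $j$ is rare and long compared with all jobs of smaller rank. Shortly after it arrives, every job of smaller rank in the system is newer than it is. Server $j$ therefore turns to rank $j$ only when all smaller ranks are absent, although it is too slow to be of much help with them. The $K$ servers then take turns, and their loads add up as they would at a single server. In the star system, the even stream is instead the superposition of the $K-1$ shared types. It leaves server $K$ free for a fraction of time of roughly $e^{-K\rho}$. Comparing this with the demand $\rho$ of the type $\{K\}$ gives the threshold $(\log K)/K$.

In the redundancy-$d$ system, the asymmetry has to be created by the dynamics. Suppose $\rho$ is close to 1 and all servers but $K$ have long queues. These $K-1$ servers use LIFO. By themselves, they would leave jobs behind at a rate close to 1. A fixed positive proportion of those jobs have no copy at server $K$. Under FIFO, server $K$ attends first to the jobs that the others have left behind, and it receives these at a rate bounded away from 1. It therefore keeps a short queue, continues to use FIFO, and is idle for a fraction of time that does not vanish as $\rho\uparrow1$. This idleness makes the other queues grow. Occasionally server $K$ also crosses the threshold. All servers then use LIFO, and the stability of LIFO brings server $K$ back in a time that does not depend on $H$.

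\medskip
{\bf Remark 1} $\,$ For LIFO, the conjecture fails for \emph{every} choice of speeds and types in which two distinct types $c,c'$ share a server $s$. We may assume that $c'$ contains a server $s'\notin c$. Take $\lambda_{c'}=\mu_{s'}/2$ and $\lambda_c=(1-\epsilon)\sum_{i\in c}\mu_i$, and take the other rates so small that $\rho<1$. If the first clock point after an arrival of type $c'$ is a ring of $s$, that ring removes the arriving job. Such rings occur at rate at least $\lambda_{c'}\mu_s/(2\sum_i\mu_i)$, which does not depend on $\epsilon$. They are unavailable to type $c$, so $Z_c(t)$ grows linearly when $\epsilon$ is small.

\medskip
{\bf Remark 2} $\,$ We make no claim about PS or ROS, or about LAS or SRPT in the redundancy-$d$ system. Our proof does not give a numerical value for $\rho_0$.

\section{Behavior at low loads}
\label{asym}

\subsection{A comparison with single-server queues}

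Consider any redundancy system, with the servers numbered so that $\mu_1\ge\cdots\ge\mu_K$. Define the \emph{rank} of a job to be the smallest server in its type. This agrees with the definition for the nested system. Let $V_j(t)$ be the workload of an auxiliary $M/G/1$ queue of speed 1, initially empty, that receives every job of rank at most $j$. A job of rank $i$ brings it the work $X/\mu_i$, where $X$ is the requirement of the copy at server $i$.

\begin{lemma}
\label{lemcompare}
Under any work-conserving discipline, no job of rank at most $j$ is present when $V_j(t)=0$.
\end{lemma}
\begin{proof}
For each job present of rank $i\le j$, divide the remaining requirement of its copy at server $i$ by $\mu_i$. Let $U_j(t)$ be the sum of these quantities. It has the same upward jumps as $V_j(t)$. When $U_j(t)>0$, let $i$ be the smallest rank present. Server $i$ is busy, and all of its copies belong to jobs of rank exactly $i$. So $U_j$ decreases at rate at least 1, and hence $U_j\le V_j$.
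\end{proof}

We will use the standard formulas
\begin{equation}
\label{busy}
E[B]=\frac{E[S]}{1-r},\qquad E[B^2]=\frac{E[S^2]}{(1-r)^3}
\end{equation}
for the busy period $B$ of an $M/G/1$ queue with service time $S$ and load $r<1$ (\cite{Kl75}, Chapter 5).

\begin{proof}[Proof of Theorem \ref{thmnested}(a)]
Let $\Lambda_i$ be the arrival rate of jobs of rank $i$. Taking $S=\{k,\ldots,K\}$ in (\ref{load}) gives $\sum_{i\ge k}\Lambda_i\le\rho\sum_{i\ge k}\mu_i$. Set $w_1=1/\mu_1$ and $w_k=1/\mu_k-1/\mu_{k-1}\ge0$ for $k\ge2$. The load of $V_K$ is
\[
\sum_i\frac{\Lambda_i}{\mu_i}=\sum_kw_k\sum_{i\ge k}\Lambda_i
\le\rho\sum_kw_k\sum_{i\ge k}\mu_i=K\rho<1 .
\]
The claim follows from Lemma \ref{lemcompare} and (\ref{busy}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propoverlap}]
Set $\delta=M^{-1/2}$. By Lemma \ref{lemcompare}, $O_j$ increases only during busy periods of $V_{j-1}$. Call such a period \emph{short} if its length is at most $\delta/\mu_j$, and \emph{long} otherwise.

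Suppose that a job of rank less than $j$ is present at some time in a short period. By Lemma \ref{lemcompare}, it arrived during that period. Its age is thus at most $\delta/\mu_j$, and its copy at server $j$ has received service at most $\delta$. Any copy at server $j$ that has received more than $\delta$ is older than this job, and is not being served under either LIFO or LAS. So each job of rank $j$ contributes at most $\delta/\mu_j$ to $O_j$ during all short periods together. Since $\lambda_{c_j}\le\mu_j$, short periods contribute at most $\delta$ to $\limsup O_j(t)/t$.

The queue $V_{j-1}$ has load $(j-1)/K\le1-1/K$. Its busy periods are i.i.d., and begin at a long-run rate of at most $\alpha=\sum_{i<j}\lambda_{c_i}$. By (\ref{busy}),
\[
\alpha E[B^2]\le K^3\sum_{i<j}\frac{2\lambda_{c_i}}{\mu_i^2}
=2K^2\sum_{i<j}M^i\le4K^2M^{j-1}.
\]
The long-run fraction of time in long periods is therefore at most
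\[
\alpha E[B;\,B>\delta/\mu_j]\le\frac{\mu_j}{\delta}\,\alpha E[B^2]\le\frac{4K^2}{M\delta}=4K^2\delta .
\]
Adding the two contributions proves the proposition.
\end{proof}

\subsection{Demonstration of Theorem \ref{thmstar}}

\begin{proof}[Proof of Theorem \ref{thmstar}(a)]
By (\ref{load}) and the max-flow min-cut theorem, there are $\lambda_{cs}\ge0$, $s\in c$, with $\sum_s\lambda_{cs}=\lambda_c$ and $\sum_c\lambda_{cs}\le\rho$. Independently assign each job of type $c$ the \emph{home} $s$ with probability $\lambda_{cs}/\lambda_c$. Homes have no effect on service. Let $h$ be the number of servers that are home to at least one job present, and $y$ the number that are home to exactly one. These $h$ servers are busy, so departures occur with intensity at least $h$.

Set
\[
g_y=2\sum_{k=0}^\infty\frac{\lambda^k\,(y-1)!}{(y+k-1)!}\ \text{ for } y\ge1,
\qquad g_0=2+2\lambda e^\lambda .
\]
Then $g_1=2e^\lambda\le g_0$, the sequence is nonincreasing and at least 2, and
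\begin{equation}
\label{recursion}
\lambda g_{y+1}=(y\vee1)(g_y-2)\quad\text{for } y\ge0 .
\end{equation}
Consider the nonnegative process $\Phi=2g_0(Z-h)+g_1+\cdots+g_y$. Its jumps are as follows.
\begin{itemize}
\item An arrival to an unoccupied home increases $\Phi$ by $g_{y+1}$. Such arrivals have intensity at most $\lambda$.
\item An arrival to an occupied home increases $\Phi$ by at most $2g_0$. Such arrivals have intensity at most $\rho h$.
\item The departure of a job that is alone in its home decreases $\Phi$ by $g_y$. Any other departure decreases it by at least $2g_0-g_{y+1}\ge g_y$.
\end{itemize}
When $Z>0$, one has $h\ge y\vee1$. By (\ref{recursion}), the drift of $\Phi$ is then at most
\[
h(g_y-2)+2\rho g_0h-hg_y=-2h(1-\rho g_0).
\]
Since $\lambda\le K\rho\le(1-\epsilon)\log K$,
\[
\rho g_0\le\frac{2\log K}{K}\big(1+K^{1-\epsilon}\log K\big)\le\frac12
\]
for large $K$. So the drift is at most $-1$ throughout a busy period. A busy period starts with $\Phi=g_1$, and by optional stopping its mean is at most $g_1$.
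\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstar}(b)]
Call server $K$ the \emph{hub}, jobs of type $\{K\}$ \emph{local}, and the other jobs \emph{shared}. Shared jobs arrive at rate $\gamma=(K-1)\rho$. Fix $a\ge1$ so large that
\[
\kappa=(1-e^{-a})\int_0^a(1-e^{-ax})e^{-x}\,dx
\]
satisfies $\kappa(2+\epsilon)>2$. This is possible because $\kappa\to1$ as $a\to\infty$, and it implies $\kappa(1+\epsilon)>1$.

A \emph{witness} for a time $t\ge a$ is a shared job that arrives at some time $u\in(t-a,t]$, with requirement at most $a$ at the hub and greater than $t-u$ at its other server. Let $W(t)$ be the sum of the requirements at the hub of all witnesses for $t$, whether or not they are still present. Call $t$ \emph{exposed} if $W(t)\le a$. A witness can leave by time $t$ only by being finished at the hub, which supplies at most $a$ units of service in $(t-a,t]$. So, under any discipline, some witness is present at each unexposed time.

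The Laplace functional of a Poisson process gives $E[e^{-aW(t)}]=e^{-\kappa\gamma}$. Hence
\begin{equation}
\label{exposed}
\pi:=P(t\text{ is exposed})\le e^{a^2-\kappa\gamma}.
\end{equation}
By the ergodic theorem, the exposed times have density $\pi$. An interval of exposed times can end only at the arrival of a shared job, so such intervals occur at a long-run rate of at most $\gamma\pi$.

Call a local job \emph{large} if its requirement exceeds $2a+1$. Large jobs arrive at rate $\beta=\rho e^{-2a-1}\ge e^{-2a-1}/K$.

\emph{LIFO, LAS, and SRPT.} The copy at the hub of a witness that is present has age and attained service less than $a$, and remaining requirement at most $a$. A large job whose attained service lies in $[a,a+1]$ has age at least $a$ and remaining requirement greater than $a$. Under each of the three disciplines, it is therefore served only at exposed times. Every large job that leaves thus uses one unit of the hub's effort at exposed times, and
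\[
\liminf_{t\to\infty}Z(t)/t\ge\beta-\pi .
\]
By (\ref{exposed}), $\pi=o(1/K)$ uniformly over $\rho\ge(1+\epsilon)(\log K)/K$. So the right side is positive for large $K$.

\emph{Nonpreemptive LIFO.} Once started, a large job occupies the hub for longer than $2a+1$. Among the large jobs that arrive in an interval $[na,(n+1)a)$, at most one can therefore start within time $a$ of its arrival. Since $a\beta\le1$, the remaining large jobs arrive at a long-run rate of at least
\[
(a\beta-1+e^{-a\beta})/a\ge\beta^2/3 .
\]
If one of them starts at time $t$, all witnesses for $t$ are newer than it is. None of these can be present, so $t$ is exposed. An exposed interval of length $\ell$ contains at most $1+\ell$ starts of large jobs. Consequently,
\[
\liminf_{t\to\infty}Z(t)/t\ge\beta^2/3-(1+\gamma)\pi .
\]
By (\ref{exposed}), $(1+\gamma)\pi=o(1/K^2)$ uniformly over $\rho\ge(2+\epsilon)(\log K)/K$. So the right side is again positive for large $K$.
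\end{proof}

\section{Demonstration of Proposition \ref{proppinned}}
\label{sym}

Throughout this section, we consider the redundancy-$d$ system with $2\le d\le K-1$, constructed from clocks.

\subsection{Stability of LIFO}

\begin{proof}[Proof of Theorem \ref{thmsym}(a)]
Extend the clocks to the whole real line. Let $Q_s^u(t)$ be the number of copies at server $s$ at time $t$, in the LIFO system started empty at time $u<t$. By Lemma \ref{lemfresh}, $Q_s^u(t)$ increases to a limit $Q_s^*(t)\le\infty$ as $u\downarrow-\infty$. By symmetry among the servers, the system started at time 0 satisfies
\[
0\le E[Z(t)]=K\rho t-K\int_0^tP\big(Q_s^0(v)>0\big)\,dv .
\]
The integrand equals $P(Q_s^{-v}(0)>0)$, which increases to $P(Q_s^*(0)>0)$. Hence $P(Q_s^*(0)=0)\ge1-\rho>0$.

For $u<t<t'$, the difference $|Q_s^u(t')-Q_s^u(t)|$ is at most the number of clock points in $(t,t']$. So the event $\{Q_s^*(t)<\infty\}$ does not depend on $t$, and it is invariant under time shifts of the clocks. It has positive probability, and hence probability 1 by ergodicity. This holds for every $s$, so the laws of $Z(t)$, $t\ge0$, are tight. An irreducible chain with tight laws is positive recurrent.
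\end{proof}

Let $\sigma$ be the time of the first wasted ring of server $K$ in the LIFO system started empty. Whenever this system is empty, the next clock point is a ring of $K$ with a fixed positive probability. Theorem \ref{thmsym}(a) and Wald's identity therefore give
\begin{equation}
\label{sigma}
E[\sigma]<\infty\quad\text{for each }\rho<1 .
\end{equation}

\subsection{Behavior with one server switched off}

The \emph{reference system} has load 1, that is, total arrival rate $K$. Its server $K$ is switched off, and its other servers use LIFO. We couple it with the pinned system of load $\rho<1$ by using the same rings, and by admitting each arrival of the reference system to the pinned system independently with probability $\rho$.

\begin{lemma}
\label{lemdom}
At all times, every job present in the pinned system is present in the reference system.
\end{lemma}
\begin{proof}
Arrivals and rings of server $K$ preserve the inclusion. Suppose a ring of $s<K$ removes a job from the reference system that is also in the pinned system. It is the newest job at $s$ in the larger system, hence also in the smaller one, and so it is removed from both.
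\end{proof}

The next lemma will be applied to both systems.

\begin{lemma}
\label{lemsat}
In either system, suppose that, for each $c$ and $a>0$, jobs of type $c$ with sojourn time greater than $a$ arrive at a deterministic long-run rate $\nu_c(a)$. Suppose also that permanent jobs of type $c$ arrive at the long-run rate $\nu_c=\lim_{a\to\infty}\nu_c(a)$. Then $Z_c(t)/t\to\nu_c$ almost surely. If $\sum_c\nu_c>0$, then servers $1,\ldots,K-1$ almost surely waste only finitely many rings.
\end{lemma}
\begin{proof}
The permanent jobs give $\liminf Z_c(t)/t\ge\nu_c$. A job present at time $t$ either has sojourn time greater than $a$ or is among the $o(t)$ arrivals in $[t-a,t]$. So $\limsup Z_c(t)/t\le\nu_c(a)$ for every $a$.

Suppose $\nu_c>0$ for some $c$. Since $d\ge2$, this type contains a server other than $K$. The rates are deterministic, and so are invariant under permutations of $1,\ldots,K-1$. Every server $s<K$ thus belongs to a type with a positive rate of permanent jobs, and holds such a job from some time on.
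\end{proof}

In the reference system, Lemma \ref{lemfresh} shows that the sojourn time of a job is determined by its type and the clocks after its arrival. By the ergodic theorem, the hypotheses of Lemma \ref{lemsat} hold. Here $\nu_c(a)$ is the arrival rate of type $c$ multiplied by the probability that such a job stays longer than $a$. Call a job a \emph{$K$-job} if its type contains $K$. For the reference system, set
\[
\nu(a)=\sum_{c\ni K}\nu_c(a),\qquad \nu=\sum_{c\ni K}\nu_c .
\]

\begin{lemma}
\label{lemref}
One has $\nu<1$.
\end{lemma}
\begin{proof}
Jobs arrive at rate $K$, and the working servers ring at total rate $K-1$. So $\sum_c\nu_c=\lim Z(t)/t\ge1$. By Lemma \ref{lemsat}, these servers waste only finitely many rings, and hence $\sum_c\nu_c=1$.

It remains to show that $\nu_c>0$ for some type $c$ not containing $K$. Fix such a type; one exists since $d\le K-1$. Choose $n$ so that, with positive probability, the working servers waste fewer than $n$ rings. With positive probability, the first $n$ clock points are arrivals of type $c$, and the fresh system started after them wastes fewer than $n$ such rings. By Lemma \ref{lemfresh}, one of these $n$ jobs is then permanent. So a job of type $c$ is permanent with positive probability.
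\end{proof}

We can now choose $\rho_0$. Fix $a$ with $\nu(a)<1$, and set $\eta=(1-\nu(a))/4$. Fix $n_0$ so that a Poisson variable with mean $da$ exceeds $n_0$ with probability at most $\eta$. Set
\begin{equation}
\label{rhozero}
\iota=\frac{2\eta}{1+d+\cdots+d^{n_0}},\qquad \rho_0=1-\iota/K .
\end{equation}
These constants depend only on $K$ and $d$.

\subsection{Behavior of the remaining server}

Let $Q(t)$ be the number of copies at server $K$ in the pinned system. It changes by steps of size 1. It increases with intensity $d\rho$, and when it is positive it decreases with intensity at least 1.

\begin{lemma}
\label{lemhigh}
For each $\rho<1$ and all sufficiently large $H$,
\[
\limsup_{t\to\infty}\frac1t\int_0^tP\big(Q(u)>H\big)\,du\le\eta .
\]
\end{lemma}
\begin{proof}
A \emph{high period} runs from a jump of $Q$ from $H$ to $H+1$ until the next return to $H$. A \emph{low period} runs from the end of a high period until the start of the next one.

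Suppose a high period starts at $t_0$. While it lasts, all servers use LIFO, and Lemma \ref{lemfresh} applies. Consider the first ring of $K$ that is wasted in the fresh LIFO system. If the high period has not yet ended, server $K$ then holds only old copies, of which there are at most $H+1$, and the ring ends the period. So, given the past, a high period has mean length at most $E[\sigma]$. This is finite by (\ref{sigma}) and does not depend on $H$.

Now suppose a low period starts at $t_0$. Let $Y(t)$ be the number of rings of $K$ in $(t_0,t_0+t]$. Let $N(t)$ be the number of $K$-jobs that arrived after $t_0$ and are present in the reference system at $t_0+t$. The processes $N$ and $Y$ are independent of each other and of the past, and their laws do not depend on $H$. By Lemmas \ref{lemfresh}, \ref{lemsat}, and \ref{lemref}, $N(t)/t\to\nu<1$, whereas $Y(t)/t\to1$.

Fix $\theta\in(\nu,1)$. For large enough $k$, the event that $N=0$ on $[0,1]$ and $N(t)\le k+\theta t$ for all $t$ has positive probability. So does the event that $Y(t)\ge k+\theta t$ for all $t\ge1$. Hence
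\[
2p:=P\big(N(t)\le Y(t)\text{ for all }t\ge0\big)>0 .
\]
For large $H$, with probability at least $p$, this event occurs and also $Y(H/2)\le H$.

During the low period, server $K$ uses FIFO, so each of its rings removes one of its $H$ old copies if any remain. By Lemma \ref{lemdom}, up to and including the end of the period,
\[
Q(t_0+t)\le(H-Y(t))^++N(t).
\]
On the event just described, the right side is at most $H$ for $t\le H/2$. So, given the past, a low period lasts at least $H/2$ with probability at least $p$.

At most $2t/H+1$ low periods of this length start by time $t$. The expected number of all low periods that start by time $t$ is therefore at most $(2t/H+1)/p$. The number of high periods is larger by at most 1. The $\limsup$ in the lemma is thus at most $2E[\sigma]/(pH)$, which is at most $\eta$ for large $H$.
\end{proof}

The next bound is uniform in $\rho$, although the required size of $H$ is not.

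\begin{lemma}
\label{lemidle}
For each $\rho<1$ and all sufficiently large $H$,
\[
\liminf_{t\to\infty}\frac1t\int_0^tP\big(Q(u)=0\big)\,du\ge\iota .
\]
\end{lemma}
\begin{proof}
Set $T_n(t)=\int_0^tP(Q(u)=n)\,du$. Call a time $u$ \emph{stale} if $Q(u)\le H$ and server $K$ holds a copy of age greater than $a$. A ring of $K$ that finds the system in this condition removes a $K$-job of age greater than $a$. By Lemma \ref{lemdom}, this job has sojourn time greater than $a$ in the reference system. The expected number of such jobs arriving by time $t$ is $\nu(a)t$. Since rings have rate 1, the expected amount of stale time in $[0,t]$ is at most $\nu(a)t$.

If $u$ is not stale and $Q(u)\le H$, then $Q(u)$ is at most the number of $K$-jobs that arrived in $[u-a,u]$. This number exceeds $n_0$ with probability at most $\eta$. Together with Lemma \ref{lemhigh}, this gives
\begin{equation}
\label{short}
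\sum_{n=0}^{n_0}T_n(t)\ge\big(1-\nu(a)-2\eta\big)t-o(t)=2\eta t-o(t).
\end{equation}
Since $Q(0)=0$, there are no more jumps from $n$ to $n-1$ by time $t$ than from $n-1$ to $n$. Taking expectations gives $T_n(t)\le d\,T_{n-1}(t)$, and so $T_n(t)\le d^nT_0(t)$. The lemma follows from (\ref{short}) and (\ref{rhozero}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{proppinned}]
Let $\rho\in(\rho_0,1)$, and take $H$ as in Lemma \ref{lemidle}. Set $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the times at which $Q$ jumps to 0. By Lemma \ref{lemfresh}, the jobs arriving after $\tau_k$ evolve as a fresh pinned system, and they alone determine $Q$ after $\tau_k$. So the $\tau_k$ form a renewal process, which might a priori terminate.

Each cycle contains one idle period of server $K$, with mean $1/(d\rho)$. If $E[\tau_1]$ were infinite, the expected number of cycles begun by time $t$ would be $o(t)$. The same would then hold for the expected idle time, contradicting Lemma \ref{lemidle}. So $E[\tau_1]<\infty$, and the portions of the clocks in successive cycles are i.i.d.

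By the renewal reward theorem, the fraction of time during which server $K$ is idle converges, almost surely and in mean, to a constant. By Lemma \ref{lemidle}, this constant is at least $\iota$. Departures have intensity at most $K-1\{Q(t)=0\}$, so
\begin{equation}
\label{growth}
\liminf_{t\to\infty}Z(t)/t\ge K\rho-K+\iota>0\quad\text{almost surely}.
\end{equation}

The sojourn times of the jobs arriving in a cycle are a fixed function of the clocks in that cycle and in later ones. The number of arrivals in a cycle has finite mean. By the ergodic theorem, jobs of type $c$ that stay longer than any given time arrive at a deterministic rate. This rate is the expected number of such jobs in the first cycle, divided by $E[\tau_1]$. The same holds for permanent jobs, and dominated convergence shows that the hypotheses of Lemma \ref{lemsat} hold for the pinned system.

By (\ref{growth}), the total rate of permanent jobs is positive. Lemma \ref{lemsat} now shows that servers $1,\ldots,K-1$ waste only finitely many rings.
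\end{proof}

\end{document}
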